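\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\claim#1.{\medskip\noindent{\bf #1.}\ }
\def\step#1:{\smallskip\noindent{\sl Step #1:}\ }
\def\QED{\hfill\rule{1.0ex}{1.8ex}\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Excited states for the Choquard--Pekar equation: instability for every number of nodes and in the semi-classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
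\maketitle

\begin{abstract}
We consider the standing waves of the Choquard--Pekar (Schr\"odinger--Newton) equation
$$ i\psi_t=-\Delta\psi-\Big(\frac1{4\pi|x|}*|\psi|^2\Big)\psi\quad\hbox{in }\R\times\R^3 .$$
We prove that every radial standing wave with at least one node is linearly and orbitally unstable. The linearized equation has a purely growing quadrupole mode, and we give an explicit lower bound for its rate. Thus the ground state is the only stable radial standing wave, as predicted by the computations of Harrison, Moroz and Tod.

The proof is not asymptotic. A single test function, built from the data of the solution at its first node, works for the first excited state and for all the higher ones. We also show that semi-classical states are unstable whenever one of their peaks has an excited radial profile, for any bounded continuous potential and at any concentration point.
\end{abstract}

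\section{Introduction}

This paper concerns the nonlocal equation
\begin{equation}\label{eq:1.1}
-\Delta u+\omega u=(I_2*u^2)u\quad\hbox{in }\R^3,\qquad u\in H^1(\R^3),
\end{equation}
where $\omega>0$ and $I_2(x)=\frac1{4\pi|x|}$. Its solutions give the standing waves $e^{i\omega t}u(x)$ of
\begin{equation}\label{eq:1.2}
i\psi_t=-\Delta\psi-(I_2*|\psi|^2)\psi .
\end{equation}
The equation goes back to Pekar's polaron and to Choquard's model of a plasma (see \cite{Lieb,MS3}). It also describes nonrelativistic boson stars, and Penrose \cite{Pe} proposed its stationary states as the outcomes of gravitational state reduction.

Equation \eqref{eq:1.1} has a unique positive solution up to translations, the {\sl ground state} \cite{Lieb,MZ}. It also has infinitely many radial sign-changing solutions \cite{Lions}, with any prescribed number of nodes \cite{TM,CSV}. We call them {\sl excited states}. Much is known about the stationary problem. Semi-classical states concentrating at critical points of an external potential were found by Wei and Winter \cite{WW}. Concentration at local minima was obtained for more general Choquard equations by Moroz and Van Schaftingen \cite{MS2} and by Cingolani and Tanaka \cite{CT}. For recent progress on uniqueness and nondegeneracy of positive solutions we refer to \cite{FLZ,XZZ}.

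For each of the models above, a basic question is which of these states persist under the evolution. Cazenave and Lions \cite{CL} proved that the ground state is orbitally stable. Harrison, Moroz and Tod \cite{HMT} computed the spectrum of the radial linearization at the first excited states and found all of them unstable. Further computations were made in \cite{MRS,RCS}. Ch\'avez Nambo, Roque and Sarbach \cite{CRS} also found unstable non-radial modes of excited boson stars, some with real eigenvalues. These works lead to the conjecture that {\sl all excited states are unstable}. We have not found a proof in the literature, even for the first one.

The usual methods meet the following obstacles. Since \eqref{eq:1.2} is $L^2$-subcritical, there is no blow-up. The criteria of Grillakis \cite{Gr} and Jones \cite{Jo} produce real eigenvalues, while the unstable radial eigenvalues computed in \cite{HMT} are not real. Finally, a saddle point of the energy need not be unstable: see Cuccagna \cite{Cu} for a discussion, and Maeda and Masaki \cite{MM} for a nonlocal equation with a stable excited state.

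To state our results we allow a potential $\calV\in L^\infty(\R^3,\R)$ and consider
\begin{equation}\label{eq:1.10}
i\psi_t=-\Delta\psi+\calV(x)\psi-(I_2*|\psi|^2)\psi .
\end{equation}
For $\calV\equiv\omega$ this is \eqref{eq:1.2} after removing the factor $e^{i\omega t}$. Let $\calS\subset H^1(\R^3,\C)$ be the set of all equilibria of \eqref{eq:1.10}. For a real-valued $u\in\calS$ we set
$$ L_-=-\Delta+\calV-I_2*u^2,\qquad L_+z=L_-z-2u\,(I_2*(uz)).$$
\begin{itemize}
\item[(a)] A {\sl growing mode} of $u$ with rate $\lambda>0$ is a nonzero pair of real functions $z_1,z_2\in H^2(\R^3)$ such that
$$ L_-z_2=\lambda z_1,\qquad -L_+z_1=\lambda z_2 .$$
Then $e^{\lambda t}(z_1+iz_2)$ solves the linearization of \eqref{eq:1.10} at $u$.
\item[(b)] We say that $u$ is {\sl unstable} if there is $\delta_0>0$ such that every $H^1$-neighborhood of $u$ contains the initial value of a solution $\psi$ with $\sup_{t\geq0}\dist_{H^1}(\psi(t),\calS)\geq\delta_0$.
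\end{itemize}
For $\calV\equiv\omega$ the set $\calS$ contains all $e^{i\theta}u(\cdot-y)$, so (b) implies orbital instability.

Our main theorem proves the conjecture.

\begin{theorem}\label{T:1}
Let $\calV\equiv\omega>0$ and let $u$ be any radial sign-changing solution of \eqref{eq:1.1}. Let $r_1$ be the smallest radius at which $u$ vanishes and let $Y$ be a nonzero real spherical harmonic of degree $2$. Then $u$ has a growing mode of the form $z_j(x)=\zeta_j(|x|)Y(x/|x|)$ with rate
$$ \lambda>\lambda_*(u)\equiv\frac{\|u\|_{L^2(B(0,r_1))}^4}{13000\,r_1\,\|u\|_{L^2(\R^3)}^2}.$$
Moreover $u$ is unstable.
\end{theorem}

Together with \cite{Lieb,CL} it gives a complete classification.

\begin{corollary}\label{C:1}
A nonzero radial standing wave $e^{i\omega t}u$ of \eqref{eq:1.2}, $\omega>0$, is orbitally stable in $H^1(\R^3,\C)$ if and only if $u$ is the ground state, up to a constant phase.
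\end{corollary}

The instability is inherited by semi-classical states. Consider
\begin{equation}\label{eq:1.3}
i\e\psi_t=-\e^2\Delta\psi+V(x)\psi-\frac1{\e^2}(I_2*|\psi|^2)\psi ,
\end{equation}
whose real equilibria solve the equation of \cite{WW,CT} with $N=3$, $\alpha=2$ and the quadratic nonlinearity. Rescaling space and time by $\e$ turns \eqref{eq:1.3} into \eqref{eq:1.10}, so (a) and (b) make sense for it.

\begin{theorem}\label{T:2}
Suppose that $V$ is bounded and continuous, and $V(x_0)>0$. Let $v_\e\in H^1(\R^3)$ be real equilibria of \eqref{eq:1.3}. Assume that, as $\e\to0$, $x_\e\to x_0$ and $v_\e(x_\e+\e\,\cdot)$ converges weakly in $H^1(\R^3)$ to a radial sign-changing function $u$. Then for $\e>0$ small, $v_\e$ is unstable and has a growing mode with rate larger than $\lambda_*(u)/\e$.
\end{theorem}

\begin{remark}\rm
\begin{itemize}
\item[(i)] We do not use uniqueness or nondegeneracy of excited states. In Theorem \ref{T:2} the convergence is only weak, so $v_\e$ may have other peaks, and $x_0$ may be the bottom of a potential well.
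\item[(ii)] Our growing modes are not radial. We do not prove the existence of the non-real radial eigenvalues observed in \cite{HMT,RCS}, and we do not decide stability within the class of radial functions.
\end{itemize}
\end{remark}

Let us describe the proof. We first show that a growing mode exists if there are functions $\Phi$ and $g$ with
\begin{equation}\label{eq:1.4}
L_-g=u\Phi,\qquad 2\int_{\R^3}u\Phi g\,dx>\int_{\R^3}|\nabla\Phi|^2\,dx .
\end{equation}
This is an analogue of Goodman's instability test in stellar dynamics \cite{Go}; see also Guo and Lin \cite{GL}. The choice of degree $2$ is suggested by the radial orbit instability of galaxies (see \cite{MP}).

The difficulty is that $L_-$ is indefinite, with more and more negative directions as the number of nodes grows. So $g$ cannot be replaced by an approximate solution. We construct exact pairs $(\Phi,g)$ instead. With $w=ru$, we take $g=(aw+bw')Y/r$ beyond the first node, where $a$ and $b$ are explicit rational functions. Transformations of this kind are classical in Darboux's method. The new point is an identity, Lemma \ref{L:identity}, which uses the Poisson equation to express the contribution of all the outer nodal intervals to \eqref{eq:1.4} through data at the first node, up to a remainder with a good sign. These data obey universal bounds, and \eqref{eq:1.4} reduces to an inequality for a convex function of two variables.

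The paper is arranged as follows. Section \ref{S:2} contains the instability criterion. In Section \ref{S:3} we set up the radial problem, and in Section \ref{S:4} we prove the a priori estimates. The test function is constructed in Section \ref{S:5}, and the theorems are proved in Section \ref{S:6}. The numerical inequalities below require only arithmetic and the tabulated values in \eqref{eq:tables}. No differential equation is solved numerically.

\section{Preliminaries}\label{S:2}

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\R^3)$. We use the real space $D^{1,2}(\R^3)$ with norm $\|\nabla\Phi\|_2$. In this section $\calV\in L^\infty$ and $u\in\calS$ is real. By Hardy's inequality $I_2*u^2$ is bounded, so $L_-$ is self-adjoint with domain $H^2(\R^3)$. For $\lambda>0$ we set
$$ F_\lambda(\Phi)=\big\langle L_-(L_-^2+\lambda^2)^{-1}(u\Phi),\,u\Phi\big\rangle .$$

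\begin{proposition}\label{P:criterion}
If $2F_{\lambda_0}(\Phi)>\|\nabla\Phi\|_2^2$ for some $\lambda_0>0$ and $\Phi\in D^{1,2}(\R^3)$, then $u$ has a growing mode with rate $\lambda>\lambda_0$. If $\calV$ and $u$ are radial and $\Phi=\phi(|x|)Y(x/|x|)$ with a spherical harmonic $Y$, then the mode can be taken with the angular dependence $Y$.
\end{proposition}

\claim Proof.
Since $u\in L^3$, the map $M\Phi=u\Phi$ is compact from $D^{1,2}$ to $L^2$. Its adjoint is $M^*f=I_2*(uf)$. Hence
$$ T_\lambda=2M^*L_-(L_-^2+\lambda^2)^{-1}M $$
is compact and self-adjoint on $D^{1,2}$, with quadratic form $2F_\lambda$. It is norm continuous in $\lambda>0$, and $\|T_\lambda\|\leq\|M\|^2/\lambda$. The top of its spectrum exceeds $1$ at $\lambda_0$, so it equals $1$ at some $\lambda>\lambda_0$. Take $\Psi\neq0$ with $T_\lambda\Psi=\Psi$ and set
$$ z_1=L_-(L_-^2+\lambda^2)^{-1}(u\Psi),\qquad z_2=\lambda(L_-^2+\lambda^2)^{-1}(u\Psi).$$
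Then $\Psi=2I_2*(uz_1)$, so $z_1\neq0$. Moreover $L_-z_2=\lambda z_1$ and $L_-z_1+\lambda z_2=u\Psi$, which means $-L_+z_1=\lambda z_2$. In the radial case we argue in the invariant subspace of functions with angular dependence $Y$. \QED

If $L_-g=u\Phi$ with $g\in H^2$, then the spectral theorem and the inequality $s^3/(s^2+\lambda^2)\geq s-\lambda/2$ give
\begin{equation}\label{eq:2.1}
2F_\lambda(\Phi)\geq 2\langle u\Phi,g\rangle-\lambda\|g\|_2^2 .
\end{equation}
This explains \eqref{eq:1.4}. The next result follows the argument of Henry, Perez and Wreszinski \cite{HPW}.

\begin{proposition}\label{P:nonlinear}
If $u$ has a growing mode, then $u$ is unstable.
\end{proposition}

\claim Proof.
By Hardy's inequality, $(f_1,f_2,f_3)\mapsto(I_2*(f_1f_2))f_3$ is a bounded trilinear map on $H^1$. Also $-\Delta+\calV$ generates a bounded Schr\"odinger group on $H^1$. By Duhamel's formula and the conservation of mass and energy, \eqref{eq:1.10} is globally well posed in $H^1$ (see \cite{Ca}) and its time-one map $\calT$ is smooth in the real sense. Thus, with $\|\cdot\|$ the $H^1$ norm,
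$$ \calT(u+z)=u+Sz+O(\|z\|^2).$$
The real linear operator $S$ has the eigenvalue $e^\lambda$. So its complexification has spectral radius $\varrho>1$, and $\|S^j\|\leq C\varrho^{3j/2}$.

Take a point $\zeta$ of the spectrum with $|\zeta|=\varrho$. It is an approximate eigenvalue. So for each $n$ there is a unit vector $\xi$ in the complexification with $\|S^k\xi-\zeta^k\xi\|\leq1$ for $k\leq n+1$. Replacing $\xi$ by $i\xi$ if necessary, we may assume that $\|{\rm Re}\,(\zeta^n(\zeta-1)\xi)\|\geq\frac12\varrho^n(\varrho-1)$. Set
$$ y_0=\delta\varrho^{-n}\,{\rm Re}\,\xi,\qquad y_k=\calT^k(u+y_0)-u .$$
Then $\|S^ky_0\|\leq2\delta\varrho^{k-n}$. If $\delta>0$ is small, independently of $n$, induction on $k\leq n+1$ gives $\|y_k\|\leq3\delta\varrho^{k-n}$ and
$$ \|y_k-S^ky_0\|\leq C\sum_{j<k}\varrho^{\frac32(k-1-j)}\|y_j\|^2\leq C'\delta^2\varrho^{2(k-n)} .$$
Hence $\|y_{n+1}-y_n\|\geq\frac14\delta(\varrho-1)$ for a fixed small $\delta$ and all large $n$. On the other hand, $\calT$ fixes the points of $\calS$ and is Lipschitz near $u$, so $\|y_{n+1}-y_n\|\leq C\dist(u+y_n,\calS)$. Since $y_0\to0$ as $n\to\infty$, the proof is complete. \QED

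\section{The radial problem}\label{S:3}

In Sections \ref{S:3}--\ref{S:5}, $u$ is a radial sign-changing solution of \eqref{eq:1.1}. We set
$$ w(r)=ru(r),\qquad q(r)=(I_2*u^2)(r)-\omega,\qquad m(r)=\int_0^rw^2\,ds .$$
Then
\begin{equation}\label{eq:3.1}
w''+qw=0,\qquad q'=-\frac m{r^2},\qquad (rq)''=-\frac{w^2}r .
\end{equation}
The zeros of $w$, including $r=0$, are simple. The function $q$ decreases strictly to $-\omega$, so $w$ and $w'$ decay exponentially. Using the scaling $u\mapsto\pm\ell^2u(\ell\,\cdot)$, $\omega\mapsto\ell^2\omega$, we may assume that
$$ r_1=1,\qquad w>0\ \hbox{ in }(0,1).$$

The function $H=w'^2+qw^2$ satisfies $H'=-mw^2/r^2$ and $H(\infty)=0$. Therefore it is positive and decreasing, and
\begin{equation}\label{eq:3.2}
H(1)=w'(1)^2=\int_1^\infty\frac{mw^2}{r^2}\,dr .
\end{equation}
Our estimates are expressed through the numbers
$$ q_1=q(1),\quad \mu=m(1),\quad h=\frac{H(1)}\mu,\quad T=\frac1\mu\int_0^1w'^2\,dr,\quad \sigma=\frac1{\mu^2}\int_0^1\frac{m^2}{r^2}\,dr .$$
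We have $q_1>0$, because
\begin{equation}\label{eq:3.3}
\int_1^\infty w'^2\,dr=\int_1^\infty qw^2\,dr\leq q_1\int_1^\infty w^2\,dr .
\end{equation}

We compare $w$ on $(0,1)$ with $w_0=\sqrt2\sin\pi r$. Let $m_0(r)=\int_0^rw_0^2\,ds=r-\frac{\sin2\pi r}{2\pi}$. With ${\rm Si}(z)=\int_0^z\frac{\sin s}s\,ds$ and ${\rm Cin}(z)=\int_0^z\frac{1-\cos s}s\,ds$, we have, to four decimal places,
\begin{equation}\label{eq:tables}
\begin{aligned}
{\rm Si}(2\pi)&=1.4182,& {\rm Si}(4\pi)&=1.4922,\\
{\rm Cin}(2\pi)&=2.4377,& {\rm Cin}(4\pi)&=3.1144 .
\end{aligned}
\end{equation}
Integration by parts then gives
\begin{gather}
\sigma_0\equiv\int_0^1\frac{m_0^2}{r^2}\,dr=1-\frac{{\rm Si}(2\pi)}\pi+\frac{{\rm Si}(4\pi)}{2\pi}\in(0.786,\,0.787),\label{eq:3.5}\\
\int_0^1\frac{m_0w_0^2}{r^2}\,dr=2\,{\rm Cin}(2\pi)-{\rm Cin}(4\pi)<1.77<1+\sigma_0 .\label{eq:3.6}
\end{gather}

\begin{lemma}\label{L:first}
We have $\sigma\geq\sigma_0$ and
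\begin{gather}
q_1+\sigma_0\mu\leq\pi^2\leq T=q_1+\sigma\mu,\label{eq:3.7}\\
h=\tfrac32T+\tfrac12(q_1-\mu).\label{eq:3.8}
\end{gather}
\end{lemma}

\claim Proof.
By \eqref{eq:3.1}, $\mu T=\int_0^1qw^2\,dr=q_1\mu+\sigma\mu^2$, and $T\geq\pi^2$ by Poincar\'e's inequality. Integrating $(rH-ww')'=2qw^2-mw^2/r$ over $(0,1)$, we get $h=2T-\frac12\mu(1+\sigma)$, which is \eqref{eq:3.8}.

The Wronskian $w'w_0-ww_0'$ vanishes at $0$ and $1$. Its derivative is $(\pi^2-q)ww_0$, and $\pi^2-q$ is increasing. So the Wronskian is nonpositive and $w/w_0$ is nonincreasing. Hence $m\geq\mu m_0$ on $(0,1)$, and $\sigma\geq\sigma_0$. Since $w>0$ in $(0,1)$,
\begin{equation}\label{eq:3.9}
-\frac{d^2}{dr^2}-q\geq0\quad\hbox{on }H_0^1(0,1).
\end{equation}
Testing with $w_0$ gives $\pi^2\geq\int_0^1qw_0^2\,dr=q_1+\int_0^1mm_0r^{-2}\,dr\geq q_1+\sigma_0\mu$. \QED

\section{A priori estimates}\label{S:4}

\subsection{The mass inside the first node}

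The following proposition uses the decay of $w$ at infinity. If the mass inside the first node is too large, the potential beyond it cannot bind the rest of the solution.

\begin{proposition}\label{P:mass}
We have $q_1>\mu$.
\end{proposition}

\claim Proof.
Suppose that $q_1\leq\mu$. By \eqref{eq:3.7}, $q_1\leq\pi^2/1.786<5.55$ and $3T\geq\mu$. By \eqref{eq:3.8},
$$ H(1)-\tfrac32Tq_1=\tfrac12(\mu-q_1)(3T-\mu)\geq0,$$
so $H(1)\geq14.8\,q_1$. Write $r=1+x$ and $f(x)=w(1+x)/w'(1)$. Integrating the last equation of \eqref{eq:3.1} twice, we get for $x\geq0$
\begin{equation}\label{eq:4.1}
rq(r)\leq q_1\Big(1-14.8\int_0^x\frac{x-s}{1+s}f(s)^2\,ds\Big).
\end{equation}
We introduce
$$ R(x)=\frac{x(37x^2+32x-20)}{15(2+x)^2},\qquad \Xi(x)=14.8\int_0^x(x-s)\,s^2\Big(1-\frac s{1.4}\Big)_+^2ds .$$

\step 1: {\sl $R\leq\Xi$ and $R<1$ on $[0,1.5]$.}

\smallskip\noindent
Both functions are convex, since $15R''=(592x+416)/(2+x)^4$. We have $R(0)=0$ and $R(0.4)<0$, so $R\leq0\leq\Xi$ on $[0,0.4]$. For $x\leq1.4$,
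$$ \Xi(x)=14.8\Big(\frac{x^4}{12}-\frac{x^5}{14}+\frac{x^6}{58.8}\Big).$$
On each of the following intervals it suffices to compare $R$ with one tangent line of $\Xi$ at the two end points.
\begin{center}
\begin{tabular}{c|c|c|c}
interval & tangent at & tangent exceeds & $R$ is less than\\ \hline
$[0.4,\,0.6]$ & $0.5$ & $0.01,\ 0.08$ & $0,\ 0.075$\\
$[0.6,\,0.9]$ & $0.7$ & $0.08,\ 0.28$ & $0.075,\ 0.277$\\
$[0.9,\,1.5]$ & $1$ & $0.31,\ 1$ & $0.277,\ 0.91$
\end{tabular}
\end{center}
This proves Step 1.

\step 2: {\sl $rq(r)\leq q_1(1-\Xi(x))$ for all $x\geq0$.}

\smallskip\noindent
Let $f_*=x(1+x/2)^{7.4}e^{-3.7x}$. Then
$$ \eta\equiv-\frac{f_*'}{f_*}=\frac{3.7x}{2+x}-\frac1x,\qquad \widetilde q\equiv-\frac{f_*''}{f_*}=\eta'-\eta^2=\frac{5.55\,(1-R)}{1+x}.$$
Moreover
\begin{equation}\label{eq:4.2}
f_*(x)\geq x\sqrt{1+x}\,\Big(1-\frac x{1.4}\Big)_+ .
\end{equation}
Indeed, the quotient of the two sides tends to $1$ at $0$. Its logarithmic derivative on $(0,1.4)$ has the sign of $7.4x^3+0.04x^2-3.76x+1.2$, which exceeds $0.16$ for $x\geq0$.

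Let $x_0\in(0,1.5]$ be the largest number such that $q(1+x)\leq\widetilde q(x)$ on $[0,x_0]$. By Sturm comparison, $f\geq f_*$ on $[0,x_0]$. By \eqref{eq:4.1}, \eqref{eq:4.2} and Step 1,
$$ rq\leq q_1(1-\Xi)\leq q_1(1-R)<r\widetilde q\quad\hbox{on }[0,x_0].$$
Hence $x_0=1.5$. The right side of \eqref{eq:4.2} vanishes for $x\geq1.4$, so \eqref{eq:4.1} gives Step 2.

\step 3: {\sl Conclusion.}

\smallskip\noindent
Set $P=(1-\Xi)/r$. By Step 1, $\eta'-\eta^2\geq5.55P$ on $(0,1.5)$. For $x>1.5$ we redefine $\eta=2.7-4.45/r$. At $x=1.5$ the function $\eta$ then jumps upward, from $193/210$ to $0.92$. For $x\geq1.4$ we have $\Xi=14.8\cdot\frac{1.4^3}{30}(x-0.7)$, and so $5.55P\leq18.33/r-7.51$. Therefore
$$ \eta'-\eta^2-5.55P\geq0.22+\frac{5.7}r-\frac{15.36}{r^2}>0\quad\hbox{for }r\geq2.5 .$$
The last expression is concave in $1/r$ and positive at $1/r=0$ and $1/r=0.4$. Now we expand $\int_0^\infty(f'+\eta f)^2dx\geq0$ and integrate by parts. With Step 2 we get
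$$ 5.55\int_0^\infty Pf^2\,dx\leq\int_0^\infty f'^2\,dx=\int_0^\infty q(1+x)f^2\,dx\leq q_1\int_0^\infty Pf^2\,dx .$$
The last inequality shows that $\int Pf^2>0$. This contradicts $q_1<5.55$. \QED

\begin{lemma}\label{L:sigma}
We have $14.8<h\leq2\pi^2$, $\mu<5.53$ and $\sigma<1.06$.
\end{lemma}

\claim Proof.
The lower bound for $h$ follows from \eqref{eq:3.8} and Proposition \ref{P:mass}. By \eqref{eq:3.7} and Proposition \ref{P:mass},
\begin{equation}\label{eq:4.3}
(1+\sigma_0)\mu\leq\pi^2,
\end{equation}
so $\mu<5.53$.

On $(0,1)$ we use $s=m(r)/\mu$ as the variable. We denote the inverse function by $r(s)$ and set $\rho(s)=w(r(s))^2/\mu$. From $(w'/w)'=-H/w^2$ we obtain
$$ \rho''=-\frac{2H}{\mu\rho^2},\qquad \rho(0)=\rho(1)=0,\qquad r(s)=\int_0^s\frac{ds'}{\rho(s')} .$$
The functions $r_0(s)$, $\rho_0(s)$ associated with $w_0$ satisfy the same relations with $2\pi^2$ in place of $H/\mu$. Define $k$ and $K$ by $2\pi^2k^3=h$ and $2\pi^2K^3=H(0)/\mu$. Since $H$ is decreasing,
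$$ k\rho_0\leq\rho\leq K\rho_0 .$$
Indeed, at a negative minimum of $\rho-k\rho_0$ its second derivative would be at most $-2h\rho^{-2}+2h(k\rho_0)^{-2}<0$. The upper bound is proved in the same way. Thus $r_0/K\leq r\leq r_0/k$. Taking $s=1$ gives $k\leq1\leq K$, and in particular $h\leq2\pi^2$. Using \eqref{eq:3.6} we also get
\begin{gather*}
1+\sigma=2\int_0^1\frac s{r(s)}\,ds\leq K(1+\sigma_0),\\
2\pi^2K^3-h=\mu\int_0^1\frac s{r(s)^2}\,ds\leq\mu K^2(1+\sigma_0).
\end{gather*}
By Lemma \ref{L:first}, $h=2(q_1-\mu)+\frac32\mu(1+\sigma)$ and $q_1-\mu\leq\pi^2-(1+\sigma_0)\mu$. Hence, by \eqref{eq:4.3},
$$ 2\pi^2K^3\leq2\pi^2+(1+\sigma_0)\mu\,\big(K^2+\tfrac32K-2\big)\leq\pi^2\big(K^2+\tfrac32K\big).$$
So $K\leq(1+\sqrt{13})/4<1.152$, and $1+\sigma<1.152\cdot1.787<2.06$. \QED

We now set
$$ Q=\frac{q_1+0.4\mu}3 .$$
Since $q_1>\mu$ and $q_1+1.06\mu\geq\pi^2$, we have $q_1\geq\pi^2/2.06$ and $3Q\geq1.4\pi^2/2.06$. Together with \eqref{eq:3.7} this gives
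\begin{equation}\label{eq:4.4}
q_1>4.79,\qquad 2.23<Q\leq\frac{\pi^2-0.386\mu}3<3.29,\qquad \frac Q\mu>\frac7{15}.
\end{equation}

\subsection{The mass outside the first node}

For $r\geq1$ we write $x=r-1$ and
$$ Z(r)=3Q-q(r),\qquad \nu(r)=\frac{m(r)}r .$$
Then $Z(1)=0.4\mu$, $Z'=\nu/r$ and $\nu'=(w^2-\nu)/r$.

\begin{lemma}\label{L:outer}
\begin{itemize}
\item[(i)] $w^2\leq2\pi^2\mu x^2$ for $r\geq1$.
\item[(ii)] $\nu-1.7Z\leq0.32\,\mu\,(1-x/0.15)_+$ for $1\leq r\leq1.5$.
\item[(iii)] $\nu<1.8Z$ for $r\geq1.5$.
\end{itemize}
\end{lemma}

\claim Proof.
(i) Where $q\geq0$ we have $w'^2\leq H\leq H(1)$. On the half-line where $q<0$, the function $w^2$ is convex and tends to $0$. There $ww'\leq0$ and $(w'^2)'=-2qww'\leq0$. Thus $w'^2\leq H(1)\leq2\pi^2\mu$ on $[1,\infty)$.

(ii) By (i), $m\leq\mu(1+6.58x^3)$. Since $m\geq\mu$, we have $Z\geq\mu(0.4+x/r)$. Therefore
$$ r(\nu-1.7Z)\leq\mu\,(0.32-2.38x+6.58x^3).$$
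The polynomial is convex for $x\geq0$, and it is negative at $x=0.15$ and at $x=0.5$. This gives (ii), and $\nu<1.7Z$ at $r=1.5$.

(iii) Suppose that $r>1.5$ is the first point at which $\nu=1.8Z$. There $\nu'\geq1.8Z'$, that is,
$$ w^2\geq2.8\nu=5.04Z .$$
Set $s=(q_1-q(r))/\mu\geq\frac13$ and $\alpha=q_1/\mu>1$. Then $Z=\mu(s+0.4)$ and $q=\mu(\alpha-s)$.

The function $J=H+\frac12\nu^2$ satisfies $J'=-\nu Z'$, and $J(1)=\mu^2(2\alpha+\frac32\sigma)$ by Lemma \ref{L:first}. Since $\nu+Z$ is nondecreasing, $\nu\geq\mu-(Z-Z(1))$ on $[1,\infty)$. Hence
$$ J(r)\leq J(1)-\mu^2\int_0^s(1-s')_+\,ds' .$$
Using $H\geq q_+w^2$ and $\sigma<1.06$, we find
$$ 5.04(s+0.4)(\alpha-s)_++1.62(s+0.4)^2+\int_0^s(1-s')_+\,ds'-2\alpha<1.59 .$$
As a function of $s$, the left side is concave on $[\frac13,\alpha]$ and increasing on $[\alpha,\infty)$. At $s=\frac13$ it exceeds $1.696\alpha-0.084>1.61$. At $s=\alpha$ it equals $1.62(\alpha+0.4)^2+0.5-2\alpha>1.67$. This is a contradiction. \QED

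\section{A quadrupole test function}\label{S:5}

On functions with angular dependence of degree $2$, the operator $L_-$ reduces to
$$ \calL=-\frac{d^2}{dr^2}+\frac6{r^2}-q .$$
The aim of this section is the following result.

\begin{proposition}\label{P:test}
There exist $v\in H_0^1(0,\infty)$ and a Lipschitz function $\phi$ on $[0,\infty)$, with $\phi=O(r^{-2})$ and $\phi'=O(r^{-3})$ at infinity, such that $\calL v=\phi w$ in $(0,\infty)$ and
\begin{gather}
\int_0^\infty\big(2\phi wv-r^2\phi'^2-6\phi^2\big)\,dr\geq0.07\,\mu^2,\label{eq:5.1}\\
\int_0^\infty v^2\,dr\leq72\int_0^\infty w^2\,dr .\label{eq:5.2}
\end{gather}
\end{proposition}

\subsection{Exact solutions outside the first node}

Let $\gamma\in[0,\frac23]$ be a parameter and let $\tau=\gamma/Q$. By \eqref{eq:4.4},
\begin{equation}\label{eq:5.3}
0.3\gamma\leq\tau\leq0.45\gamma .
\end{equation}
For $r\geq1$ we define
\begin{equation}\label{eq:5.4}
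\begin{gathered}
a=Q+\frac{3\gamma}r-\frac1{r^2},\qquad b=\frac1r+\frac\tau{r^2}-\gamma,\\
v=aw+bw',\qquad \phi=-2b'Z-bZ' .
\end{gathered}
\end{equation}
By \eqref{eq:3.1},
$$ \calL v=\Big(-a''+\frac{6a}{r^2}+2qb'+q'b\Big)w+\Big(-2a'-b''+\frac{6b}{r^2}\Big)w' .$$
The second bracket vanishes, and $-a''+6a/r^2=-6Qb'$. Hence $\calL v=\phi w$ in $(1,\infty)$. With
$$ b_1=1+\tau-\gamma,\qquad p=\gamma+0.6\tau-0.2,$$
the values at $r=1$ are
\begin{equation}\label{eq:5.5}
v(1)=b_1w'(1),\qquad v'(1)=\big((Q-2)b_1+Q\gamma\big)w'(1),\qquad \phi(1)=p\mu .
\end{equation}

\begin{lemma}\label{L:identity}
Set
\begin{align*}
d(r)&=2Q+\frac{16\gamma}{3r}+\frac{\frac53+6\gamma\tau}{r^2}+\frac{8\tau}{r^3}+\frac{10\tau^2}{r^4},\\
e(r)&=Q-\frac23\gamma^2+\frac{10\gamma}{3r}+\frac{\frac43+3\gamma\tau}{r^2}+\frac{4\tau}{r^3}+\frac{25\tau^2}{7r^4},\\
\kappa_0&=3p^2+\tfrac13(2.8+\gamma)^2+2(2.8+\gamma)\tau+\tfrac{25}7\tau^2 .
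\end{align*}
Then
$$ \int_1^\infty\!\big(2\phi wv-r^2\phi'^2-6\phi^2\big)dr=2Q\gamma H(1)-\kappa_0\mu^2+2\int_1^\infty(dZ-e\nu)\frac{w^2}{r^2}\,dr .$$
\end{lemma}

\claim Proof.
Let $A=Z+\nu$, so that $A'=w^2/r$. Then $\phi=c_2r^{-2}+c_3r^{-3}+c_4r^{-4}$, where
$$ c_2=2A+\gamma m,\qquad c_3=4\tau A-3m,\qquad c_4=-5\tau m .$$
We have $c_2'=(\gamma+2/r)w^2$, $c_4'=-5\tau w^2$ and $\sum c_j'r^{-j}=-bw^2/r^2$. Thus
$$ \phi'=\chi-\frac{bw^2}{r^2},\qquad\hbox{where}\quad \chi=-\sum_jjc_jr^{-j-1}=\frac1r\Big(-3\phi+\frac{c_2}{r^2}-\frac{c_4}{r^4}\Big).$$
Define
$$ \calE(r)=\sum_{j,k=2}^4\frac{jk+6}{j+k-1}\,c_jc_k\,r^{1-j-k}=3r\phi^2+\frac{c_2^2}{3r^3}-\frac{2c_2c_4}{5r^5}+\frac{c_4^2}{7r^7}.$$
We differentiate the powers of $r$ in the first expression and the coefficients $c_j$ in the second. This gives
\begin{multline*}
\calE'=-r^2\chi^2-6\phi^2\\
+w^2\Big\{-\frac{6b\phi}r+\frac{c_2}{r^3}\Big(\frac{2\gamma}3+\frac4{3r}+\frac{2\tau}{r^2}\Big)-\frac{c_4}{r^5}\Big(\frac{2\gamma}5+\frac4{5r}+\frac{10\tau}{7r^2}\Big)\Big\}.
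\end{multline*}
From $2wv=2aw^2+b(w^2)'$ we also have
$$ 2\phi wv-r^2\phi'^2=(b\phi w^2)'-r^2\chi^2+w^2\big\{(2a-b')\phi+b\chi\big\}.$$
Therefore
\begin{equation}\label{eq:5.6}
2\phi wv-r^2\phi'^2-6\phi^2=(\calE+b\phi w^2)'+w^2\Theta,
\end{equation}
where
\begin{multline*}
\Theta=\Big(2Q+\frac{3\gamma}r+\frac2{r^2}+\frac{5\tau}{r^3}\Big)\phi\\
-\Big(\frac{5\gamma}3+\frac1{3r}+\frac\tau{r^2}\Big)\frac{c_2}{r^3}+\Big(\frac{7\gamma}5-\frac1{5r}+\frac{3\tau}{7r^2}\Big)\frac{c_4}{r^5}.
\end{multline*}
Now we substitute
\begin{gather*}
r^2\phi=\Big(2+\frac{4\tau}r\Big)Z+\Big(\gamma r-1-\frac\tau r\Big)\nu,\\
c_2=2Z+(2+\gamma r)\nu,\qquad c_4=-5\tau r\nu,
\end{gather*}
and use $Q\tau=\gamma$. The result is
$$ r^2\Theta=2(Q\gamma m+dZ-e\nu).$$
We integrate \eqref{eq:5.6} over $(1,\infty)$. Since $w(1)=0$, $\calE(1)=\kappa_0\mu^2$ and $\calE(\infty)=0$, the lemma follows from \eqref{eq:3.2}. \QED

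\begin{lemma}\label{L:remainder}
We have $\displaystyle 2\int_1^\infty(dZ-e\nu)\frac{w^2}{r^2}\,dr\geq-0.04\,\mu^2$.
\end{lemma}

\claim Proof.
By \eqref{eq:4.4} and \eqref{eq:5.3}, $0<e<9$ on $[1,\infty)$. Dropping nonnegative terms and minimizing in $\gamma$, we get
\begin{align*}
d-1.7e&\geq0.3Q+\frac{17}{15}\gamma^2-\frac\gamma{3r}-\frac3{5r^2}\geq0.669-\frac{0.625}{r^2}>0&&(r\geq1),\\
d-1.8e&\geq0.2Q+\frac65\gamma^2-\frac{2\gamma}{3r}-\frac{11}{15r^2}\geq0.446-\frac{0.827}{r^2}>0&&(r\geq1.5).
\end{align*}
By Lemma \ref{L:outer}, $dZ-e\nu\geq-9\cdot0.32\,\mu\,(1-x/0.15)_+$ for all $r\geq1$. By part (i) of the same lemma, the quantity to be estimated is at least
$$ -2\cdot9\cdot0.32\cdot2\pi^2\cdot\frac{0.15^3}{12}\,\mu^2>-0.04\,\mu^2 .$$
\QED

\subsection{Matching at the first node}

By \eqref{eq:3.9}, $\calL\geq6$ on $H_0^1(0,1)$. Hence the solution $y$ of $\calL y=0$ with $y=O(r^3)$ at $0$ does not vanish in $(0,1]$. We normalize it by $y(1)=1$ and set
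$$ \Gamma=y'(1),\qquad G=\Gamma+2-Q,\qquad \theta=\frac1{|w'(1)|}\int_0^1r^3wy\,dr .$$

\begin{lemma}\label{L:inner}
We have $0.24\mu\leq G\leq2.09$, $0<y\leq r$ on $(0,1]$, and $0<\theta\leq\frac1{30}$.
\end{lemma}

\claim Proof.
The number $\Gamma$ is the minimum of
$$ \int_0^1\big(\xi'^2+(6r^{-2}-q)\xi^2\big)\,dr$$
over $\xi\in H^1(0,1)$ with $\xi(0)=0$ and $\xi(1)=1$. The choice $\xi=r^3$ gives $\Gamma\leq3-q_1/7$. So $G\leq2.09$ by \eqref{eq:4.4}.

The minimum is a concave and nonincreasing function of the potential $q$. For the potential $\pi^2$, the regular solution is $(\frac3{z^2}-1)\sin z-\frac3z\cos z$ with $z=\pi r$, and the minimum is $\frac{\pi^2}3-2$. For the potential $6.12/r-1.02^2$, the regular solution is $r^3e^{-1.02r}$, and the minimum is $1.98$. Set $\vartheta=\mu/6.12\in(0,1)$. Since $m\leq\mu$ on $(0,1)$, \eqref{eq:3.7} gives
$$ q\leq\pi^2+\mu\Big(\frac1r-1.786\Big)\leq(1-\vartheta)\pi^2+\vartheta\Big(\frac{6.12}r-1.02^2\Big).$$
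Hence $\Gamma\geq\frac{\pi^2}3-2+0.112\mu>1$. With \eqref{eq:4.4} we get $G\geq0.24\mu$.

The function $rq$ is concave and $(rq)'(1)=q_1-\mu>0$. So $r^2q$ is increasing on $(0,1)$. Since $(ry'-y)'=(6-r^2q)y/r$, the function $ry'-y$ first increases from $0$ and then possibly decreases to $\Gamma-1>0$. Thus $y/r$ is increasing and $y\leq r$. Finally $w$ is concave on $(0,1)$, so $w\leq|w'(1)|(1-r)$ there, and $\theta\leq\int_0^1r^4(1-r)\,dr=\frac1{30}$. \QED

On $(0,1)$ we define
\begin{equation}\label{eq:5.7}
\phi=p\mu r^3,\qquad v=b_1w'(1)\,y+v_D,
\end{equation}
where $v_D\in H_0^1(0,1)$ solves $\calL v_D=\phi w$. By \eqref{eq:5.5}, $\phi$ and $v$ are continuous at $r=1$. Green's formula gives $v_D'(1)=-\int_0^1\phi wy\,dr=\theta p\mu\,w'(1)$. So $v'$ is continuous at $r=1$ if and only if
\begin{equation}\label{eq:5.8}
Q\gamma=Gb_1+\theta\mu p .
\end{equation}
Both sides are affine in $\gamma$. At $\gamma=0$ the right side is $G-0.2\theta\mu>0$. At $\gamma=\frac23$ the left side exceeds $1.48$, while the right side is less than
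$$ 2.09\cdot0.634+\frac{5.53}{30}\cdot0.65<1.45 .$$
Hence \eqref{eq:5.8} has a solution $\gamma\in(0,\frac23)$, which we fix from now on.

\claim Proof of Proposition \ref{P:test}.
Let $v$ and $\phi$ be given by \eqref{eq:5.4} and \eqref{eq:5.7}. They have the required regularity and decay, and $\calL v=\phi w$ in $(0,\infty)$ by \eqref{eq:5.8}.

\step 1: {\sl Reduction to two variables.}

\smallskip\noindent
Since $\int_0^1\phi wv_D\,dr=\int_0^1v_D\,\calL v_D\,dr\geq0$,
$$ \int_0^1\big(2\phi wv-r^2\phi'^2-6\phi^2\big)dr\geq-2\theta b_1p\mu H(1)-\frac{15}7p^2\mu^2 .$$
By Lemmas \ref{L:identity} and \ref{L:remainder}, the left side of \eqref{eq:5.1} is at least $(2hB-\kappa-0.04)\mu^2$, where
\begin{gather*}
B=\frac{Q\gamma}\mu-\theta b_1p=\frac{Gb_1}\mu+\theta(\gamma-\tau)p,\\
\kappa=\frac{36}7p^2+\frac13(2.8+\gamma)^2+2(2.8+\gamma)\tau+\frac{25}7\tau^2 .
\end{gather*}
The two expressions for $B$ agree by \eqref{eq:5.8}. The function $\kappa$ is convex in $(\gamma,\tau)$, because $\frac13\cdot\frac{25}7>1$.

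\step 2: {\sl $2hB-\kappa\geq0.11$.}

\smallskip\noindent
Suppose first that $\gamma\leq0.4$. Then $0\leq\gamma-\tau\leq0.28$ and $p\geq-0.2$. The second expression gives $B\geq0.24\,b_1-0.002>0$. Since $h>14.8$,
$$ 2hB\geq\ell_1\equiv7.1\,b_1-0.06 .$$
Suppose next that $\gamma\geq0.4$. Then $p>0$ and $b_1\leq0.78$. The first expression and \eqref{eq:4.4} give $B\geq\frac7{15}\gamma-0.026\,p>0$, and so
$$ 2hB\geq\ell_2\equiv13.8\,\gamma-0.77\,p .$$
The functions $\ell_1-\kappa$ and $\ell_2-\kappa$ are concave in $(\gamma,\tau)$. By \eqref{eq:5.3}, it suffices to check them at the vertices of a triangle and of a quadrilateral, respectively:
\begin{center}
\begin{tabular}{c|ccccc}
$(\gamma,\tau)$ & $(0,0)$ & $(0.4,0.12)$ & $(0.4,0.18)$ & $(\frac23,0.2)$ & $(\frac23,0.3)$\\ \hline
$\kappa\leq$ & $2.82$ & $4.62$ & $5.17$ & $7.31$ & $8.56$\\
$\ell_1\geq$ & $7.04$ & $5.05$ & $5.47$ & & \\
$\ell_2\geq$ & & $5.31$ & $5.28$ & $8.74$ & $8.70$
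\end{tabular}
\end{center}
This proves Step 2, and hence \eqref{eq:5.1}.

\step 3: {\sl Proof of \eqref{eq:5.2}.}

\smallskip\noindent
On $(1,\infty)$ we have $|a|\leq5.29$ and $|b|\leq1$. By \eqref{eq:3.3} and $q_1\leq\pi^2$,
$$ \int_1^\infty v^2\,dr\leq(5.29+\pi)^2\int_1^\infty w^2\,dr\leq72\int_1^\infty w^2\,dr .$$
On $(0,1)$ we use $0<b_1\leq1$, $y\leq r$, $H(1)\leq2\pi^2\mu$, $|\phi|\leq0.65\cdot5.53$ and $\calL\geq6$. They give
$$ \|v\|_{L^2(0,1)}\leq\Big(\frac{2\pi^2\mu}3\Big)^{1/2}+0.6\sqrt\mu\leq3.2\,\|w\|_{L^2(0,1)} .$$
The proof is complete. \QED

\section{Proof of Theorems \ref{T:1} and \ref{T:2}}\label{S:6}

\claim Proof of Theorem \ref{T:1}.
Under the scaling $u\mapsto\ell^2u(\ell\,\cdot)$, both $\lambda_*(u)$ and the rates of growing modes are multiplied by $\ell^2$. So we may assume $r_1=1$. We normalize $Y$ in $L^2(\mathbb S^2)$. With $v$ and $\phi$ from Proposition \ref{P:test}, we set
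$$ g(x)=\frac{v(|x|)}{|x|}\,Y\Big(\frac x{|x|}\Big),\qquad \Phi(x)=\phi(|x|)\,Y\Big(\frac x{|x|}\Big).$$
Then $g\in H^1(\R^3)$, and $\Phi\in D^{1,2}(\R^3)$ is bounded and tends to $0$ at infinity. The equation $L_-g=u\Phi$ holds in $\R^3\setminus\{0\}$. It therefore holds in $\R^3$, since a point has zero capacity, and $g\in H^2(\R^3)$. Moreover
$$ \langle u\Phi,g\rangle=\int_0^\infty\phi wv\,dr,\qquad \|\nabla\Phi\|_2^2=\int_0^\infty(r^2\phi'^2+6\phi^2)\,dr,$$
and $\|g\|_2^2=\int_0^\infty v^2\,dr$. Note that
$$ \lambda_*=\frac{4\pi\mu^2}{13000\int_0^\infty w^2\,dr}.$$
By \eqref{eq:2.1}, \eqref{eq:5.1} and \eqref{eq:5.2},
\begin{equation}\label{eq:6.1}
2F_{\lambda_*}(\Phi)-\|\nabla\Phi\|_2^2\geq\Big(0.07-\frac{72\cdot4\pi}{13000}\Big)\mu^2>0 .
\end{equation}
Propositions \ref{P:criterion} and \ref{P:nonlinear} give the conclusion. \QED

\claim Proof of Corollary \ref{C:1}.
A radial profile solves a linear ordinary differential equation with real coefficients and is regular at the origin. So it is real up to a constant phase. If it has no zero, it is the ground state \cite{Lieb,MZ}, which is orbitally stable by \cite{CL}. Otherwise it changes sign, and Theorem \ref{T:1} applies. \QED

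\claim Proof of Theorem \ref{T:2}.
The function $u_\e=v_\e(x_\e+\e\,\cdot)$ is an equilibrium of \eqref{eq:1.10} with $\calV_\e=V(x_\e+\e\,\cdot)$. It is bounded in $H^1$ as $\e\to0$, and it converges to $u$ in $L^4_{loc}$. The functions $I_2*u_\e^2$ are uniformly bounded by Hardy's inequality. They converge pointwise to $I_2*u^2$, since the region $|y-x|>R$ contributes $O(1/R)$ uniformly in $\e$. In particular, $u$ solves \eqref{eq:1.1} with $\omega=V(x_0)$.

Let $L_{-,\e}$ and $F_{\lambda,\e}$ be associated with $u_\e$. By dominated convergence, $L_{-,\e}z\to L_-z$ in $L^2$ for every $z\in H^2$. Hence $L_{-,\e}\to L_-$ in the strong resolvent sense, and
$$ L_{-,\e}(L_{-,\e}^2+\lambda^2)^{-1}\to L_-(L_-^2+\lambda^2)^{-1}\quad\hbox{strongly, for each }\lambda>0 .$$
Let $\Phi$ be the function in \eqref{eq:6.1}, scaled back to the given $u$. It is bounded and tends to $0$ at infinity, so $u_\e\Phi\to u\Phi$ in $L^2$. Thus $2F_{\lambda_*,\e}(\Phi)>\|\nabla\Phi\|_2^2$ for small $\e$. By Propositions \ref{P:criterion} and \ref{P:nonlinear}, $u_\e$ is unstable and has a growing mode with rate larger than $\lambda_*(u)$. Returning to the time variable of \eqref{eq:1.3} divides the rate by $\e$. \QED

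\end{document}
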